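# The optimal sub-packetization exponent of MSR codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sasidharan, Agarwal and Kumar constructed minimum storage regenerating (MSR) codes of rate $(t-1)/t$ with sub-packetization $O(k^t)$. For every $t$ we achieve $\binom{k}{t-1}$, and we prove that the exponent $t-1$ is optimal among all linear MSR codes. More generally, at any fixed rate $R$ and with $n-1$ helpers, the least possible sub-packetization is $n^{\lceil R/(1-R)\rceil+o(1)}$. The construction uses vector bundles on an elliptic curve and proves a conjecture of Duursma and Wang. The lower bound proves a conjecture of Alrabiah and Guruswami up to a factor $1+o(1)$ as the redundancy grows.

## 1. Introduction

Let $2\le k<d<n$ and $r=d-k+1$. A *linear $(n,k,d)$ MSR code with sub-packetization $\alpha$* over a field $F$ is a $k\alpha$-dimensional subspace of $(F^\alpha)^n$ with the following two properties [3]. The $n$ blocks of a codeword are called nodes.

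- Any $k$ nodes determine the codeword.
- For every node $f$ and every set of $d$ other nodes, called helpers, node $f$ can be computed linearly from $\alpha/r$ linear functionals of each helper.

The functionals may depend on $f$, on the helper, and on the helper set. Let $\alpha^*(n,k,d)$ be the least $\alpha$ for which such a code exists over some finite field.

### Previous results

**Constructions.** Sasidharan, Agarwal and Kumar [11] obtained $\alpha=r^t$ for prime powers $r$ and
$$n=tr,\qquad k=(t-1)r,\qquad d=n-1. \tag{1}$$
Their helpers send stored symbols without computation. Explicit versions over small fields followed, for example [16]. For this restricted kind of repair, $r^t$ is optimal when $r$ is large [2].

For general repair, Li, Wang, Hu and Ye [8] obtained $\alpha=r^{\lceil n/(r+1)\rceil}$ for all $d$. For the parameters (1) this is still $r^t$ once $r\ge t$. Wang, Tamo and Bruck [15] obtained $r^{\lceil k/(r+1)\rceil}$, but with optimal repair of the systematic nodes only.

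Duursma and Wang [4, Conjecture 5] conjectured that $\alpha=\binom{(t-1)r}{t-1}$ is achievable whenever $d\le tr$, and checked finitely many cases by computer. The case $t=2$ is the product-matrix code [10]. Recently Wang, Ma, Li, Zhang, Li and Luo [14] proved the cases $t=3,4$, and $t=5,6$ with $r=2$. To my knowledge, no construction with exponent $t-1$ that repairs all nodes was known for any $t\ge5$.

**Lower bounds.** Improving on [7], Alrabiah and Guruswami [1] proved
$$\alpha\ge\Big(\frac{r^2}{r^2-r+1}\Big)^{(k-1)/2}, \tag{2}$$
and conjectured that $k\le(r+1)\log_r\alpha+O(1)$. The right side of (2) is less than $e^{(k-1)/(2r)}$, so it stays bounded at any fixed rate when $d=n-1$. In that regime I know of no earlier superlinear lower bound for general linear MSR codes.

### New results

**Theorem 1.** Let $s\ge(k-1)/r$ be an integer. Over every sufficiently large finite field, of any characteristic, there is a linear $(n,k,d)$ MSR code with
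$$\alpha=\binom{sr}{s}\le(er)^s.$$
If $d=n-1$, the required field size is $O_s(r^{s+2})$.

With $s=t-1$ this is the Duursma–Wang conjecture.

**Theorem 2.** Put $\mu=(k-1)/r$. Every linear $(n,k,d)$ MSR code, over any field, satisfies the following.

(a) $\alpha\ge r^{\mu/2}$.

(b) There are absolute constants $C_0,r_0$ such that, if $r\ge r_0$, then
$$\log_r\alpha\ \ge\ \Big(1-C_0\sqrt{\tfrac{\ln\ln r}{\ln r}}\Big)\,\Big\lceil\big(1-\tfrac1{\ln r}\big)\mu\Big\rceil .$$

Part (a) improves (2) for every $r\ge2$. Part (b) gives $k-1\le(1+o(1))\,r\log_r\alpha$ as $r\to\infty$, uniformly in all other parameters. Together, the theorems determine the exponent.

**Corollary 3.**

(i) For the parameters (1), $\alpha^*\le\binom{k}{t-1}$. Moreover $\alpha^*=r^{(1+o(1))(t-1)}$ as $r\to\infty$, uniformly in $t\ge2$.

(ii) For every fixed $R\in(0,1)$,
$$\alpha^*(n,\lfloor Rn\rfloor,n-1)=n^{\lceil R/(1-R)\rceil+o(1)}.$$

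*Proof.* For (i), use Theorem 1 with $s=t-1$, and Theorem 2(b) with $\mu\ge(1-1/r)(t-1)$.

For (ii), we have $r=\Theta(n)$, $\mu<R/(1-R)$ and $\mu\to R/(1-R)$. Thus Theorem 1 applies with $s=\lceil R/(1-R)\rceil$. The ceiling in Theorem 2(b) equals this $s$ for large $n$. ∎

In particular, linear sub-packetization suffices at rate $1/2$, but every larger fixed rate requires at least $n^{2-o(1)}$.

The codes of Theorem 1 use computation at the helpers, which is unavoidable by [2]. The exact form of the conjecture in [1], for fixed $r$, is not settled here.

Section 2 proves Theorem 1. Sections 3–5 prove Theorem 2; they are independent of Section 2 and have their own notation.

## 2. The construction

We use the exterior-algebra code of Duursma and Wang [4]. The new ingredient is a proof of the spanning condition on which its repair depends. The determinant of the symmetric-algebra variant, studied in [14], is not needed.

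Fix $s\ge1$ and $r\ge2$, and put $t=s+1$ and $d=tr$. Let $U$ and $Y$ be vector spaces of dimensions $t$ and $sr$. For vectors $u_h\in U$ and $y_h\in Y$, consider the condition
$$\sum_{h=1}^{d}u_h\otimes\big(y_h\wedge\Lambda^{s-1}Y\big)=U\otimes\Lambda^sY. \tag{3}$$
It is unaffected by changes of basis and by nonzero rescaling of the vectors. Write $y(a)=(1,a,\dots,a^{sr-1})$.

**Proposition 4.** Let $\Bbbk$ be the algebraic closure of a finite field. There are $u_1,\dots,u_d\in\Bbbk^t$ and $a_1,\dots,a_d\in\Bbbk$ such that (3) holds with $y_h=y(a_h)$.

*Proof.* We use Riemann–Roch and standard facts about elliptic curves [12]. Constructing bundles by pushing line bundles forward along isogenies is classical; see [9]. Steps 1–3 find a solution of (3), and Step 4 puts it in the required form.

**Step 1: a bundle of rank $s$ and degree $t$.** Take an ordinary elliptic curve $C'$ over $\Bbbk$. It has a cyclic subgroup of points of order $s$. The quotient by this subgroup is an étale Galois isogeny $\pi:C'\to C$ of degree $s$.

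Let $M$ be a line bundle of degree $t$ on $C'$, and put $E_0=\pi_*M$. This bundle has rank $s$, $h^0(E_0)=t$, and degree $\chi(E_0)=\chi(M)=t$. Its pullback $\pi^*E_0$ is the direct sum of the translates of $M$ by $\ker\pi$. Hence
$$\pi^*E_0\ \text{ is a direct sum of line bundles of degree } t. \tag{4}$$

For $q\in C$, the kernel of the evaluation map $H^0(E_0)\to E_0|_q$ is $H^0(M(-\pi^*q))$. This is a line, since $t-s=1$; let $y_q$ span it. Evaluation is therefore surjective at every point. With $\Delta=\det E_0$, its dual gives an exact sequence
$$0\to E_0^\vee\to H^0(E_0)^*\otimes\mathcal O_C\to\Delta\to0.$$

By (4), $H^0(E_0^\vee)=0$. So $H^0(E_0)^*\to H^0(\Delta)$ is injective, and it is bijective because both spaces have dimension $t$. We identify these spaces. Then $y_q$, as a functional on $H^0(\Delta)$, is evaluation at $q$ up to a nonzero scalar.

**Step 2: the vectors $y_h$.** The zero divisors of nonzero sections of $\Delta$ are exactly the $t$-tuples of points with a certain prescribed sum in $C$. Since $t\ge2$, we can choose $\sigma_1,\dots,\sigma_r\in H^0(\Delta)$ whose zeros are $d=tr$ distinct points $q_1,\dots,q_d$. This partitions the indices $1,\dots,d$ into $r$ blocks of size $t$.

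Let $Y_i=\ker\sigma_i\subset H^0(E_0)$, a space of dimension $s$. The map $Y_i\to E_0|_q$ is singular exactly when $y_q\in Y_i$, that is, when $\sigma_i$ vanishes at $q$. The determinant of $Y_i\otimes\mathcal O_C\to E_0$ is thus a section of $\Delta$ with exactly $t$ distinct zeros. As $\deg\Delta=t$, these zeros are simple.

Put $Y=\bigoplus_iY_i$ (external direct sum) and $E=E_0^{\oplus r}$. Let
$$\psi:Y\otimes\mathcal O_C\to E$$
be the direct sum of the maps above. If $h$ is in block $i$, let $y_h\in Y$ be the vector $y_{q_h}$ in the summand $Y_i$. Then $\det\psi$ has simple zeros at the $q_h$ and no other zeros, and the section $\psi(y_h)$ vanishes at $q_h$.

By Riemann–Roch, any $s$ distinct points impose independent conditions on $H^0(\Delta)$. So any $s$ of the $t$ vectors in block $i$ form a basis of $Y_i$. We rescale the $y_h$ so that each block sums to zero.

**Step 3: the vectors $u_h$.** By (4), $\pi^*\Lambda^sE$ is a direct sum of line bundles of degree $st$. If $L$ is a line bundle of degree $t$ on $C$, then $\pi^*L$ also has degree $st$.

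The group $\operatorname{Pic}^0(C)$ is infinite, and $\pi^*$ has finite kernel on it. We may therefore choose $L$ so that $\pi^*L$ is isomorphic to none of the summands. A nonzero map between line bundles of equal degree is an isomorphism. Hence
$$\operatorname{Hom}(\Lambda^sE,L)=0. \tag{5}$$

Let $U=H^0(L)^*$, which has dimension $t$. Let $u_h\in U$ be evaluation at $q_h$, in any trivialization of the fibre.

A functional that annihilates the left side of (3) is a linear map $\varphi:\Lambda^sY\to H^0(L)$ such that $\varphi(y_h\wedge\omega)$ vanishes at $q_h$ for all $h$ and $\omega$. The map $\varphi\circ(\Lambda^s\psi)^{-1}$ from $\Lambda^sE$ to $L$ is regular away from the $q_h$. We check that it is also regular at $q_h$.

Let $z$ be a local parameter there, and extend $y_h$ to a basis $y_h,v_2,\dots,v_{sr}$ of $Y$. Because $\det\psi$ has a simple zero, the regular sections
$$\psi(y_h)/z,\quad\psi(v_2),\ \dots,\ \psi(v_{sr})$$
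form a local basis of $E$. A wedge of $s$ of them that omits the first is sent to a regular section. A wedge that includes the first is sent to some $\varphi(y_h\wedge\omega)/z$, which is also regular.

Now (5) forces $\varphi=0$. This proves (3) for these vectors.

**Step 4: Vandermonde form.** For $\mathbf a\in\Bbbk^d$, let $R_{\mathbf a}\subset\Bbbk^d$ be the span of the vectors $(a_1^j,\dots,a_d^j)$ with $0\le j<r$. Consider (3) for $Y=\Bbbk^d/R_{\mathbf a}$, with $y_h$ the image of the unit vector $e_h$. It is equivalent to
$$\sum_hu_h\otimes(e_h\wedge\Lambda^{s-1}\Bbbk^d)+U\otimes(R_{\mathbf a}\wedge\Lambda^{s-1}\Bbbk^d)=U\otimes\Lambda^s\Bbbk^d.$$
This is surjectivity of a matrix with polynomial entries, so it is a Zariski-open condition on $(\mathbf a,\mathbf u)$.

Suppose $\mathbf a$ is constant on each block, with $r$ distinct values. Then $R_{\mathbf a}$ is spanned by the indicator vectors of the blocks, and we recover the configuration of Step 2. By Step 3 the open set is nonempty. It therefore contains a point at which all $a_h$ are distinct.

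At such a point put $\lambda_h=\prod_{j\ne h}(a_h-a_j)^{-1}$. Lagrange interpolation gives $\sum_h\lambda_ha_h^j=0$ for $0\le j\le d-2$. Since $(sr-1)+(r-1)=d-2$, the surjection $\Bbbk^d\to\Bbbk^{sr}$ given by $e_h\mapsto\lambda_hy(a_h)$ has kernel $R_{\mathbf a}$. So (3) holds with $y_h=y(a_h)$. ∎

### Proof of Theorem 1

First suppose $k=sr+1$, so that $d=tr$. Put $\alpha=\binom{sr}{s}$. We choose $a_h\in F$ and $u_h\in U=F^t$, for $1\le h\le n$, so that:

1. the $a_h$ are distinct;
2. any $t$ of the $u_h$ are independent;
3. any $d$ of the pairs $(u_h,y(a_h))$ satisfy (3).

Condition (3) says that a certain matrix with $t\alpha$ rows has full row rank. Its entries are polynomials of degree at most $sr$ over the prime field. By Proposition 4, one of its minors of order $t\alpha$ is a nonzero polynomial. Multiplying the polynomials for all the conditions, we see that a valid choice exists whenever
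$$|F|>\binom n2+t\binom nt+tsr\alpha\binom nd. \tag{6}$$

**Encoding.** Let $W=F^k$ and $w_h=(1,a_h,\dots,a_h^{k-1})$. The file is a linear functional on $U\otimes\Lambda^tW$, a space of dimension $t\binom kt=k\alpha$. Node $h$ stores its restriction to
$$u_h\otimes(w_h\wedge\Lambda^sW),$$
which has dimension $\binom{k-1}{s}=\alpha$.

**Reconstruction.** Given $k$ nodes, their vectors $w_h$ form a basis of $W$. Let $T$ range over the $t$-subsets of these nodes, and let $h$ range over $T$. The tensors $u_h\otimes\bigwedge_{j\in T}w_j$ form a basis of $U\otimes\Lambda^tW$, and node $h$ knows the value of the file on each tensor indexed by $h$. So the file is determined.

**Repair.** To repair node $f$, helper $h$ sends the restriction of the file to
$$u_h\otimes(w_f\wedge w_h\wedge\Lambda^{s-1}W).$$
This lies in the helper's own space and has dimension $\binom{sr-1}{s-1}=\alpha/r$.

The map $(z_0,\dots,z_{sr})\mapsto(z_{i+1}-a_fz_i)_{0\le i<sr}$ identifies $W/Fw_f$ with $Y=F^{sr}$. It sends $w_h$ to $(a_h-a_f)y(a_h)$, and it identifies $w_f\wedge\Lambda^sW$ with $\Lambda^sY$. By (3), the spaces sent by any $d$ helpers span $U\otimes(w_f\wedge\Lambda^sW)$. This contains the space of node $f$, so that node is repaired.

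**Other values of $k$.** In general put $g=sr+1-k\ge0$, and build the $(n+g,k+g,d+g)$ code above. Keep the codewords that vanish on the last $g$ nodes, and delete those nodes. The resulting code has dimension $k\alpha$. The deleted nodes are known to be zero, so they can be used at no cost in reconstruction and repair. The result is an $(n,k,d)$ MSR code.

If $d=n-1$, the longer code has length $tr+1$, and the right side of (6) is $O_s(r^{s+2})$. ∎

## 3. From codes to spaces of linear maps

Put $K=k-1$, so that $\mu=K/r$, and write $[K]=\{1,\dots,K\}$. The following reduction is due to Tamo, Wang and Bruck [13]; see also [1].

**Lemma 5.** A linear MSR code yields an $\alpha$-dimensional space $V$, subspaces $H_1,\dots,H_K$ of dimension $\alpha/r$, and invertible maps $\Phi_{j,b}$ of $V$ ($j\in[K]$, $1\le b<r$), such that
$$\Phi_{j,b}H_i=H_i\quad(i\ne j),\qquad V=H_j\oplus\bigoplus_{b=1}^{r-1}\Phi_{j,b}H_j. \tag{7}$$

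*Proof.* Keep only $d+1=k+r$ nodes. The first $k$ hold arbitrary column vectors $c_1,\dots,c_k$. The others hold $\sum_jC_{b,j}c_j$ for $0\le b<r$. Every $C_{b,j}$ is invertible, because any $k$ nodes determine the codeword. By changing bases within nodes, we may assume $C_{b,k}=I$ and $C_{0,j}=I$ for all $b,j$.

Fix $i\in[K]$. To repair node $i$, parity node $b$ applies an $(\alpha/r)\times\alpha$ matrix $R_b$ to its contents. Let $T_j$ be the square matrix obtained by stacking the $R_bC_{b,j}$ for $0\le b<r$. Repair is an identity
$$c_i=M\sum_jT_jc_j+\sum_{j\ne i}M_jc_j,\qquad\operatorname{rank}M_j\le\alpha/r.$$
Thus $MT_i=I$, each $R_b$ has full row rank, and $\operatorname{rank}T_j\le\alpha/r$ for $j\neq i$. So for each $j\ne i$, the $r$ matrices $R_bC_{b,j}$ have the same row space.

Taking $j=k$ shows that the $R_b$ have a common row space $H_i$. For the other $j\neq i$ we get $H_iC_{b,j}=H_i$. Invertibility of $T_i$ gives $F^\alpha=\bigoplus_bH_iC_{b,i}$. Let $\Phi_{j,b}$ be right multiplication by $C_{b,j}$ on row vectors. ∎

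From now on we use only (7). Our bounds therefore apply to all *MSR subspace families* in the sense of [1].

**Covers.** Choose a minimal nonzero subspace $X\subseteq V$ with
$$\sum_j\dim(X\cap H_j)\ge\mu\dim X.$$
One exists because $V$ satisfies this inequality. Put $x=\dim X\le\alpha$ and $X_j=X\cap H_j$. For a subspace $N\subseteq X$, write
$$\operatorname{codim}N=x-\dim N,\qquad\rho_j(N)=\dim X_j-\dim(X_j\cap N).$$

Call $J\subseteq[K]$ a *$\nu$-cover* if
$$\sum_{j\in J}\rho_j(N)\ge\nu\operatorname{codim}N\quad\text{for all subspaces }N\subseteq X.$$
By minimality, $\sum_j\dim(X_j\cap N)\le\mu\dim N$ for every proper subspace $N$ of $X$. Subtracting this from the inequality for $X$ shows that $[K]$ is a $\mu$-cover.

**Spaces of maps.** For $S\subseteq[K]$ let
$$A_S=\{g\in\operatorname{Hom}(X,V):\ gX_j\subseteq H_j\text{ for all }j\notin S\}.$$
These spaces increase with $S$, and each contains the inclusion $X\to V$. The idea of studying maps that preserve the repair subspaces comes from [1].

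For $B\subseteq\operatorname{Hom}(X,V)$, let $B|_j$ be the space of restrictions of its elements to $X_j$. We write $S+j$ and $S-j$ for adding and removing an element.

**Profiles.** For any subspace $B\subseteq\operatorname{Hom}(P,Q)$, let $BP$ be the sum of the images of its elements. For real $\tau\ge0$ define
$$G_B(\tau)=\min_{B'\subseteq B}\big(\dim(B/B')+\tau\dim(B'P)\big),$$
the minimum being over subspaces. This is a weighted form of the formula for noncommutative rank in [6]. It has three elementary properties.

- If $B\subseteq A$, then $G_B\le G_A$. To see this, intersect a minimizer for $A$ with $B$.
- $G_B(\tau)\le\min(\dim B,\tau\dim Q)$. Take $B'=0$ or $B'=B$.
- If $\tau\ge\dim P$, then $G_B(\tau)=\dim B$. This follows from $\dim B'\le\dim P\cdot\dim(B'P)$.

**Random sets.** Let $S_p\subseteq[K]$ contain each index independently with probability $p$. For a real function $f$ on subsets, put $\bar f(p)=\mathbb Ef(S_p)$. Differentiation gives the Margulis–Russo identities
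$$\mathbb E\sum_{j\notin S_p}\big(f(S_p+j)-f(S_p)\big)=(1-p)\bar f'(p),\qquad
\mathbb E\sum_{j\in S_p}\big(f(S_p)-f(S_p-j)\big)=p\bar f'(p). \tag{8}$$

The proof of Theorem 2(b) compares two effects. While $[K]\setminus S$ remains a good cover, the profile of $A_S$ grows quickly with $S$. If $\alpha$ is small, random deletions cannot destroy the cover soon enough to stop this growth.

## 4. Three lemmas

The first lemma is the only one that uses the maps $\Phi_{j,b}$.

**Lemma 6.** For $j\notin S$ and $\tau,\sigma\ge0$,
$$G_{A_{S+j}}(\tau+\sigma)\ge G_{A_S}(\tau)+(r-1)\,G_{A_S|_j}(\sigma).$$

*Proof.* Put $A=A_{S+j}$. Let $q:A\to\operatorname{Hom}(X_j,V/H_j)$ be restriction followed by projection. Its kernel is $A_S$. For a subspace $A'\subseteq A$,
$$\dim(A/A')=\dim\big(A_S/(A'\cap A_S)\big)+\dim\big(q(A)/q(A')\big).$$
Both $(A'\cap A_S)X$ and $q(A')X_j$ have dimension at most $\dim A'X$. Hence
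$$G_A(\tau+\sigma)\ge G_{A_S}(\tau)+G_{q(A)}(\sigma).$$

By (7), the map $(h_b)_b\mapsto\sum_b\Phi_{j,b}h_b$ identifies $H_j^{r-1}$ with $V/H_j$. Also by (7), $\Phi_{j,b}A_S\subseteq A$. So $q(A)$ contains $D^{r-1}$, where $D=A_S|_j\subseteq\operatorname{Hom}(X_j,H_j)$. It remains to prove $G_{D^{r-1}}\ge(r-1)G_D$.

Let $D'\subseteq D^{r-1}$ be a subspace and put $W=D'X_j\subseteq H_j^{r-1}$. Let $D_b$ consist of the $b$th components of those elements of $D'$ whose earlier components vanish. Define $W_b$ from $W$ in the same way. Then
$$\sum_b\dim D_b=\dim D',\qquad\sum_b\dim W_b=\dim W,\qquad D_bX_j\subseteq W_b.$$
Therefore
$$\dim(D^{r-1}/D')+\sigma\dim W\ge\sum_b\big(\dim(D/D_b)+\sigma\dim D_bX_j\big)\ge(r-1)G_D(\sigma).\qquad∎$$

The second lemma is a Shearer-type inequality. It is related to the tensor product theorem for semistable filtered spaces [5]. We give a direct proof over any field.

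**Lemma 7.** Let $J$ be a $\nu$-cover, where $\nu>0$. For every subspace $B\subseteq\operatorname{Hom}(X,V)$ and every $\tau\ge0$,
$$\sum_{j\in J}G_{B|_j}(\tau)\ge\nu\,G_B(\tau).$$

*Proof.* For each $j\in J$, let $B_j\subseteq B$ be the preimage of a minimizer for $G_{B|_j}(\tau)$, and put $W_j=B_jX_j$. Then
$$G_{B|_j}(\tau)=\dim(B/B_j)+\tau\dim W_j.$$

**A filtration.** Given subspaces $Z_1,\dots,Z_T$ of a space $Z$, define subspaces $L_a^i(Z)$ for $a\in\mathbb Z$ and $0\le i\le T$ as follows. Start with $L_a^0=Z$ for $a\le0$ and $L_a^0=0$ for $a>0$. Then set
$$L_a^i=L_a^{i-1}+(L_{a-1}^{i-1}\cap Z_i).$$
By induction, $L_a^i$ decreases with $a$, equals $Z$ for $a\le0$, and is zero for $a>i$. Moreover,
$$\dim L_a^i-\dim L_a^{i-1}=\dim(L_{a-1}^{i-1}\cap Z_i)-\dim(L_a^{i-1}\cap Z_i).$$
Summing over $1\le a\le D$ gives
$$\sum_{a=1}^D\big(\dim L_a^i-\dim L_a^{i-1}\big)=\dim Z_i-\dim(Z_i\cap L_D^{i-1}). \tag{9}$$
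Taking $D=T$ and summing over $i$ gives
$$\sum_{a=1}^T\dim L_a^T=\sum_{i=1}^T\dim Z_i. \tag{10}$$

**Compatibility.** Fix a sequence $j_1,\dots,j_T$ in $J$. Apply the construction to the sequences $B_{j_i}\subseteq B$, $X_{j_i}\subseteq X$ and $W_{j_i}\subseteq V$. We claim that
$$L_a^i(B)\,L_b^i(X)\subseteq L_{a+b-i}^i(V). \tag{11}$$
For $i=0$, either the left side is zero or the right side is $V$. For the inductive step, put $c=a+b-i$ and expand the left side into four products. Three lie in $L_c^{i-1}(V)$ by induction. The fourth is
$$\big(L_{a-1}^{i-1}(B)\cap B_{j_i}\big)\big(L_{b-1}^{i-1}(X)\cap X_{j_i}\big)\subseteq L_{c-1}^{i-1}(V)\cap W_{j_i}.$$
This proves (11).

Suppose $1\le D\le T$ and $L_D^T(X)=X$. By (11), $L_{T-D+c}^T(B)\,X\subseteq L_c^T(V)$ for $1\le c\le D$. Use these $D$ subspaces of $B$ in the definition of $G_B$, and then apply (10) to $B$ and to $V$:
$$D\,G_B(\tau)\le\sum_{a=1}^T\dim\big(B/L_a^T(B)\big)+\tau\sum_{a=1}^T\dim L_a^T(V)=\sum_{i=1}^TG_{B|_{j_i}}(\tau). \tag{12}$$

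**A random sequence.** Now choose the $j_i$ independently and uniformly from $J$. Put $\delta=\nu/|J|$; the cover condition at $N=0$ gives $\delta\le1$. Let
$$P_D^i=\sum_{a=1}^D\operatorname{codim}L_a^i(X),$$
with $P_D^i=0$ for $D\le0$. By (9), $P_D^i=P_D^{i-1}-\rho_{j_i}(L_D^{i-1}(X))$. Since $\operatorname{codim}L_D^{i-1}(X)=P_D^{i-1}-P_{D-1}^{i-1}$, the cover condition yields
$$\mathbb EP_D^i\le(1-\delta)\,\mathbb EP_D^{i-1}+\delta\,\mathbb EP_{D-1}^{i-1}.$$
As $P_D^0=x\max(D,0)$, induction gives
$$\mathbb EP_D^T\le x\,\mathbb E\max\big(D-\operatorname{Bin}(T,\delta),\,0\big).$$

Fix $0<\delta'<\delta$ and take $D=\lfloor\delta'T\rfloor$. By the Chernoff bound, the right side tends to zero as $T\to\infty$. Since $P_D^T$ is a nonnegative integer, $L_D^T(X)=X$ with probability tending to one.

So (12) holds with probability tending to one. Take expectations, divide by $T$, and let $T\to\infty$. This gives
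$$\delta'G_B(\tau)\le\frac1{|J|}\sum_{j\in J}G_{B|_j}(\tau).$$
Finally let $\delta'\to\delta$. ∎

The third lemma shows that a cover survives random deletions.

**Lemma 8.** Suppose $\mu\ge1$ and $0<\varepsilon\le1/6$, and put $m=\lceil(1-3\varepsilon)\mu\rceil$. For $0\le p\le1/2$,
$$\Pr\big([K]\setminus S_p\text{ is not an }\varepsilon\mu\text{-cover}\big)\le x\,(51p/\varepsilon^2)^m.$$

*Proof.* For $\tau\ge0$ and $S\subseteq[K]$, define
$$\phi_\tau(S)=\max_{N\subseteq X}\Psi(N),\qquad\Psi(N)=\tau\operatorname{codim}N-\sum_{j\notin S}\rho_j(N).$$
Then $0\le\phi_\tau\le\tau x$. We first prove
$$\sum_{j\notin S}\big(\phi_\tau(S+j)-\phi_\tau(S)\big)\le\frac{\tau+1}{\varepsilon}\,\phi_{\tau+1+\varepsilon}(S). \tag{13}$$

Let $N^*$ maximize $\Psi^+(N)=\Psi(N)+\operatorname{codim}N$. The function $N\mapsto\dim(X_j\cap N)$ is supermodular, and codimension is modular. So $\Psi^+$ is supermodular, and for every $N$,
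$$\Psi^+(N+N^*)-\Psi^+(N)\ge\Psi^+(N^*)-\Psi^+(N\cap N^*)\ge0.$$

For $j\notin S$, the number $\phi_\tau(S+j)$ is the maximum of
$$\Psi(N)+\rho_j(N)=\Psi^+(N)-\operatorname{codim}(N+X_j).$$
This expression does not decrease when $N$ is replaced by $N+N^*$. It therefore has a maximizer containing $N^*$. Since $\rho_j$ is decreasing,
$$\phi_\tau(S+j)\le\phi_\tau(S)+\rho_j(N^*).$$
Finally, $\Psi^+(N^*)\ge\Psi^+(X)=0$ implies both
$$\sum_{j\notin S}\rho_j(N^*)\le(\tau+1)\operatorname{codim}N^*\qquad\text{and}\qquad\varepsilon\operatorname{codim}N^*\le\phi_{\tau+1+\varepsilon}(S).$$
These three inequalities give (13).

Put $\tau_i=2\varepsilon\mu+i(1+\varepsilon)$. For $0\le i<m$ we have $\tau_i\le\mu\le2m$. As $[K]$ is a $\mu$-cover, $\bar\phi_{\tau_i}(0)=0$ for these $i$. By (8) and (13),
$$\bar\phi_{\tau_i}'(p)\le\frac{6m}{\varepsilon}\,\bar\phi_{\tau_{i+1}}(p)\qquad(0\le i<m,\ \ 0\le p\le1/2).$$
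Also $\bar\phi_{\tau_m}\le\tau_mx\le3\mu x$. Integrating $m$ times, and using $m!\ge(m/e)^m$, gives
$$\bar\phi_{\tau_0}(p)\le3\mu x\,\frac{(6mp/\varepsilon)^m}{m!}\le3\mu x\,(17p/\varepsilon)^m.$$

If $[K]\setminus S$ is not an $\varepsilon\mu$-cover, a violating subspace shows that $\phi_{\tau_0}(S)>\varepsilon\mu$. By Markov's inequality, the probability of this is at most
$$(3/\varepsilon)\,x\,(17p/\varepsilon)^m\le x\,(51p/\varepsilon^2)^m.\qquad∎$$

## 5. Proof of Theorem 2

### Part (a)

Let $f(S)=\dim A_S$. For $j\notin S$, Lemma 6 with large $\tau$ and $\sigma$ gives
$$(r-1)\dim A_S|_j\le f(S+j)-f(S).$$
For $j\in S$, we have $\dim A_S|_j\le\dim A_{S-j}|_j+f(S)-f(S-j)$. Applying the previous inequality to $S-j$ gives
$$(r-1)\dim A_S|_j\le r\big(f(S)-f(S-j)\big).$$
Lemma 7 with large $\tau$ gives $\sum_{j\in[K]}\dim A_S|_j\ge\mu f(S)$. Combining these inequalities and using (8), we obtain
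$$(r-1)\mu\,\bar f(p)\le\big(1+(r-1)p\big)\bar f'(p).$$
Integration over $[0,1]$ yields $\bar f(1)\ge r^\mu\bar f(0)$. Since $\bar f(0)\ge1$ and $\bar f(1)=x\alpha\le\alpha^2$, part (a) follows. ∎

### Part (b)

If $\mu<1$, the claim follows from $\alpha\ge r$. Assume $\mu\ge1$. We prove the following explicit inequality, for all $0<\varepsilon\le1/6$ and $0<\theta<1$:
$$\alpha^{1+2\theta}\ge\left(\frac{\varepsilon^2(\varepsilon/6)^{1/\theta}\,r}{408\ln r}\right)^{m},\qquad m=\lceil(1-3\varepsilon)\mu\rceil. \tag{14}$$

**The potential.** Define
$$\Pi(B)=\theta(1-\theta)\int_0^\infty G_B(\tau)\,\tau^{\theta-2}\,d\tau,\qquad f(S)=\Pi(A_S).$$
The function $f$ increases with $S$. Direct integration shows that this transform sends $\min(a,b\tau)$ to $a^\theta b^{1-\theta}$.

The line spanned by the inclusion $X\to V$ has profile $\min(1,x\tau)$. Hence $\min(1,x\tau)\le G_{A_S}(\tau)\le\min(x\alpha,\alpha\tau)$, and
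$$x^{1-\theta}\le f(S)\le\alpha x^\theta. \tag{15}$$

**Growth.** Put $c=(\varepsilon/6)^{1/\theta}<1$. Integrate Lemma 6 with $\sigma=c\tau$. For $j\notin S$ this gives
$$(1+c)^{1-\theta}f(S+j)\ge f(S)+(r-1)c^{1-\theta}\,\Pi(A_S|_j).$$
Since $(1+c)^{1-\theta}\le1+c$, it follows that
$$(1+c)\big(f(S+j)-f(S)\big)\ge-cf(S)+(r-1)c^{1-\theta}\,\Pi(A_S|_j). \tag{16}$$

Call $S$ *good* if $[K]\setminus S$ is an $\varepsilon\mu$-cover. For good $S$, integrating Lemma 7 gives $\sum_{j\notin S}\Pi(A_S|_j)\ge\varepsilon\mu f(S)$. Sum (16) over $j\notin S$, and use $(r-1)\mu\ge K/2$ and $\varepsilon c^{-\theta}=6$. The sum of the right sides is at least $(-cK+3cK)f(S)$. As $1+c\le2$, every good $S$ satisfies
$$\sum_{j\notin S}\big(f(S+j)-f(S)\big)\ge cKf(S). \tag{17}$$
For all other $S$, the left side is nonnegative.

**Conclusion.** Put
$$\lambda=\alpha^{(1+2\theta)/m}>1,\qquad p_0=\frac{\varepsilon^2}{102\lambda}<\frac12.$$
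For $p\le p_0$, Lemma 8, (15) and $x\le\alpha$ give
$$\mathbb E\big[f(S_p)\,\mathbf 1_{S_p\text{ not good}}\big]\le\alpha x^{1+\theta}(2\lambda)^{-m}\le2^{-m}x^{1-\theta}\le\tfrac12\bar f(p).$$
By (8) and (17), $\bar f'(p)\ge\tfrac12cK\bar f(p)$ on $[0,p_0]$. Integrating and using (15),
$$\tfrac12cKp_0\le\ln(\alpha x^{2\theta-1})\le m\ln\lambda.$$

Since $\mu\ge1$, we have $m\le2\mu$, and so $K\ge mr/2$. It follows that
$$\lambda\ln\lambda\ge c\,\varepsilon^2r/408.$$
If $\lambda\le r$, this gives $\lambda\ge c\,\varepsilon^2r/(408\ln r)$. If $\lambda>r$, the same bound is immediate. This proves (14).

For large $r$, take
$$\varepsilon=\frac1{3\ln r},\qquad\theta=\sqrt{\frac{\ln\ln r}{\ln r}}.$$
The logarithm of the base in (14) is
$$\ln r-\frac{\ln(18\ln r)}{\theta}-O(\ln\ln r)=(1-O(\theta))\ln r,$$
with absolute implied constants. Dividing by $1+2\theta$ gives $\log_r\alpha\ge(1-O(\theta))\,m$, which is part (b). ∎
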